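\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsfonts}

\advance\hoffset-15mm \advance\textwidth30mm

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\kk{{\Bbbk}}
\def\Ga{{\mathbb G}_{\rm a}}
\def\Gm{{\mathbb G}_{\rm m}}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\Dk}{Dk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\Div}{div}

\begin{document}
\sloppy

\title[Finite generation of the Makar-Limanov invariant]{Quasi-affine
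varieties, fourfolds, and cones:\\ Finite generation of the
Makar-Limanov invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Makar-Limanov invariant of an affine variety is the algebra of
regular functions that are invariant under all additive group actions.
We determine which algebras arise in this way from smooth varieties:
they are precisely the algebras of regular functions on smooth
quasi-affine varieties. We also find the least dimension in which the
invariant can fail to be finitely generated. It is four for smooth
varieties, even for rational factorial ones, and five for factorial
cones. The argument for cones shows as well that every weighted
homogeneous locally nilpotent derivation of a polynomial ring in four
variables has a finitely generated kernel.
\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero.
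Varieties are irreducible, and $\kk[X]$ stands for the algebra of
regular functions on a variety $X$, affine or not. The actions of the
additive group $\Ga$ on an affine variety $X$ correspond to the locally
nilpotent derivations of $\kk[X]$, which we call LNDs.

\begin{definition}
The \textit{Makar-Limanov invariant} $\ML(X)$ of an affine variety $X$
is the subalgebra of $\kk[X]$ formed by the functions annihilated by
every LND. The \textit{Derksen invariant} $\Dk(X)$ is the subalgebra
generated by the kernels of all nonzero LNDs.
\end{definition}

These invariants serve to distinguish affine varieties; see \cite{ML}
and \cite[Chapter~9]{Fre}. Whether they are finitely generated is an
instance of Hilbert's fourteenth problem. Two general results are
available.

\begin{theorem}\label{known}
Let $X$ be a normal affine variety.
\begin{enumerate}
\item[{\rm a)}] {\rm (O.~Zariski \cite{Za})} If $K\subseteq\kk(X)$ is a
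subfield of transcendence degree at most two over $\kk$, then the
algebra $K\cap\kk[X]$ is finitely generated.
\item[{\rm b)}] {\rm (J.~Winkelmann \cite{Wi})} For every group $G$ of
automorphisms of $X$, the algebra $\kk[X]^G$ is isomorphic to $\kk[U]$
for some normal quasi-affine variety $U$.
\end{enumerate}
\end{theorem}

Part~a) fails in transcendence degree three \cite{Re}, even for
$X=\AA^3$ \cite{Ku}. The kernel of a single LND may be infinitely
generated as well. By \cite{Wi}, every algebra $\kk[U]$ as in~b) is such
a kernel. There are examples on $\AA^7$, coming from the work of
P.~Roberts \cite{Ro}, and on $\AA^5$, due to D.~Daigle and
G.~Freudenburg \cite{DF1}. To pass from one kernel to $\ML(X)$ one has
to control all LNDs on $X$ at once. S.~Maubach \cite{Ma} did this for a
non-normal threefold, on which both $\ML$ and $\Dk$ are infinitely
generated. D.~Finston and S.~Maubach \cite{FM} then found a factorial
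example, a singular hypersurface built from the example of Roberts. As
far as we know, the problem remained open for smooth varieties, and the
least dimension of a factorial example was not known. We settle both
questions, and we treat cones separately.

\begin{definition}
A \textit{factorial cone} is an affine variety $X$ such that $\kk[X]$ is
a unique factorization domain equipped with a grading
$\kk[X]=\bigoplus_{i\ge0}\kk[X]_i$, where $\kk[X]_0=\kk$.
\end{definition}

The following theorem collects our results.

\begin{theorem}\label{main}
\begin{enumerate}
\item An algebra is isomorphic to the Makar-Limanov invariant of a
smooth affine variety if and only if it is isomorphic to $\kk[U]$ for a
smooth quasi-affine variety $U$. Every such algebra is also the Derksen
invariant of a smooth affine variety.
\item The Makar-Limanov invariant of a normal affine variety of
dimension at most three is finitely generated. In every dimension
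$n\ge4$ there is a smooth rational factorial affine variety $X$ such
that $\ML(X)=\Dk(X)$ and this algebra is not noetherian.
\item The Makar-Limanov invariant of a factorial cone of dimension at
most four is finitely generated. There is a factorial cone $X$ of
dimension five such that $\ML(X)=\Dk(X)$ and this algebra is not
finitely generated.
\end{enumerate}
\end{theorem}

Sections~1, 2, and~3 deal with the three parts in this order. The
examples in the first two parts are stable: their Makar-Limanov
invariants do not change when $X$ is replaced by $X\times\AA^m$.

The positive half of part~3 rests on a finiteness criterion,
Theorem~\ref{criterion}, which applies to individual kernels too. Recall
that the only dimension in which Hilbert's problem for $\Ga$-actions on
$\AA^n$ is not decided by Theorem~\ref{known},\,a) and \cite{DF1} is
$n=4$. There finite generation is known for triangular derivations
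\cite{DF2} and, more generally, for LNDs that annihilate a variable
\cite{BD}. Our criterion gives it for all LNDs that are homogeneous with
respect to positive weights of the variables, with no assumption on the
variables in the kernel; see Corollary~\ref{A4}. We do not settle the
case of an arbitrary LND on $\AA^4$. Nor do we decide whether the
Derksen invariant of a smooth affine threefold is always finitely
generated.

\section{Functions on quasi-affine varieties}

The algebra $\ML(X)$ consists of the invariants of the group generated
by all $\Ga$-actions on $X$. A normal variety has the same regular
functions as its smooth locus. Hence the ``only if'' assertion in part~1
of Theorem~\ref{main} follows from Theorem~\ref{known},\,b). The rest of
part~1 is contained in the next statement.

\begin{theorem}\label{realization}
For every smooth quasi-affine variety $U$ there is a smooth affine
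variety $X$, birational to $U\times\AA^1$, such that
$$
\Dk(X)=\ML(X\times\AA^m)\cong\kk[U]\qquad\text{for all }m\ge0 .
$$
\end{theorem}

We begin with some standard facts; see \cite[Chapter~1]{Fre}. A
subalgebra $B$ of a domain $A$ is \textit{factorially closed} if
$0\ne ab\in B$ with $a,b\in A$ implies $a,b\in B$. Let $\delta\ne0$ be
an LND of an affine domain $A$. Its kernel is factorially closed, and so
contains all units of $A$. There is an element $\tau\in A$ with
$0\ne\delta\tau\in\ker\delta$, and
\begin{equation}\label{slice}
A[1/\delta\tau]=(\ker\delta)[1/\delta\tau][\tau]
\end{equation}
is a polynomial ring in $\tau$. In particular, for $L=\Frac(\ker\delta)$
the ring $L[\tau]$ is a localization of $A$. Finally, a derivation that
annihilates a subalgebra of $A$ annihilates all elements algebraic over
this subalgebra.

\begin{lemma}\label{unique}
Let $\partial\ne0$ be an LND of $\kk[X]$ with kernel $R$. If
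$R\subseteq\ML(X\times\AA^m)$, then $R=\ML(X\times\AA^m)$. If
$R\subseteq\ML(X)$, then also $R=\Dk(X)$.
\end{lemma}

\begin{proof}
The common kernel of $\partial$ and the partial derivatives along
$\AA^m$ is $R$, which gives the first assertion. Suppose that
$R\subseteq\ML(X)$, and let $\delta\ne0$ be an LND of $\kk[X]$. By
\eqref{slice} the algebras $R\subseteq\ker\delta$ have the same
transcendence degree. So $\partial$ annihilates $\ker\delta$, that is,
$\ker\delta=R$.
\end{proof}

If $U$ is a point, one can take $X=\AA^1$ in Theorem~\ref{realization}.
Assume from now on that $d=\dim U\ge1$. Embed $U$ as an open subset in
an affine variety $Y$, and let $I\subseteq\kk[Y]$ be the ideal of
$Y\setminus U$. Choose $0\ne f\in I$, and let $D_1,\ldots,D_r$ be the
irreducible components of the zero set of $f$ in $U$. Choose
$0\ne g\in I$ that does not vanish identically on any $D_j$. Take
algebraically independent functions $t_1,\ldots,t_d\in\kk[Y]$ and put
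$$
h=t_1^{2d+2}+\ldots+t_d^{2d+2}-c ,
$$
where $c\in\kk\setminus\{0\}$ is general. Then $h$ does not vanish
identically on any $D_j$, and by generic smoothness $dh\ne0$ at every
zero of $h$ in $U$.

Let $X$ be the closed subscheme of $Y\times\AA^3$ given by
\begin{equation}\label{X1}
fu+ghv=1,\qquad h+h^2w+v^2=0,
\end{equation}
where $u,v,w$ are the coordinates on $\AA^3$. Let $\pi\colon X\to Y$ be
the projection. A subscript will indicate the open set where a function
is nonzero.

\begin{remark}
An equation of the first type is used in \cite{Wi} to realize $\kk[U]$
as the kernel of one LND. The second equation is modeled on that of the
Russell cubic \cite{ML}. It produces double fibers of $\pi$ over the
divisor $h=0$, and these rule out all other LNDs.
\end{remark}

\begin{lemma}\label{smooth}
The scheme $X$ is a smooth affine variety birational to $U\times\AA^1$.
The image of $\pi$ is an open subset of $U$ whose complement has
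codimension at least two.
\end{lemma}

\begin{proof}
By the first equation $X=X_f\cup X_{gh}$. Since $f,g\in I$, we have
$Y_f=U_f$ and $Y_{gh}=U_{gh}$. Eliminating variables, we find
$$
X_{gh}\cong U_{gh}\times\AA^1,\qquad
X_f\cong\{h+h^2w+v^2=0\}\subseteq U_f\times\AA^2 .
$$
The last hypersurface is smooth. Indeed, where $h\ne0$ its equation has
a nonzero derivative in $w$. Where $h=0$ we have $v=0$, and the
differential of the equation is $dh\ne0$. Thus $X$ is smooth of pure
dimension $d+1$.

The image of $\pi$ is $U_f\cup U_{gh}$, and every nonempty fiber is set
theoretically a line. So the complement of the irreducible open set
$X_{gh}$ has dimension at most $d$, and $X$ is irreducible. By our
choices, $f$ and $gh$ have no common zero divisor in $U$. This gives the
last assertion.
\end{proof}

\begin{lemma}\label{kernel}
The formulas
$$
\partial(\kk[Y])=0,\qquad \partial u=gh^3,\qquad \partial v=-fh^2,\qquad
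\partial w=2fv
$$
define a nonzero LND of $\kk[X]$ with kernel $\kk[U]$.
\end{lemma}

\begin{proof}
This derivation is triangular and annihilates the left hand sides of
\eqref{X1}. On the field $\kk(X)=\kk(U)(v)$ it equals $-fh^2\,d/dv$.
Hence $\ker\partial=\kk(U)\cap\kk[X]\supseteq\kk[U]$.

Suppose that $b\in\kk(U)\cap\kk[X]$ has a pole along a prime divisor
$D\subseteq U$. Then $1/b$ is regular and vanishes at a general point of
$D$. By Lemma~\ref{smooth} this point has a preimage in $X$, where the
identity $b\cdot(1/b)=1$ is violated. So $b$ has no poles on the smooth
variety $U$, and $b\in\kk[U]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realization}]
By Lemmas~\ref{unique}--\ref{kernel} it suffices to show that every LND
$\delta\ne0$ of $\kk[X\times\AA^m]$ annihilates $\kk[U]$. Embed
$\kk[X\times\AA^m]$ in $L[\tau]$ as in \eqref{slice}. The second
equation \eqref{X1} reads
$$
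h\,(1+hw)=-v^2 .
$$
The factors on the left are coprime in $L[\tau]$. Hence $h$ is a square
up to a factor from $L\setminus\{0\}$, and so $h=s^2$ with
$s\in L'[\tau]$ for a finite extension $L'$ of $L$.

The subfield $\kk(t_1,\ldots,t_d,s)\subseteq L'(\tau)$ is the function
field of the double cover $V\to\PP^d$ branched along a smooth Fermat
hypersurface of degree $2d+2$. The smooth projective variety $V$ has
trivial canonical class, so it is not uniruled \cite[\S IV.1]{Ko}. Write
$L'=\kk(Z)$ for a variety $Z$. The inclusion of fields gives a dominant
rational map $Z\times\PP^1\dashrightarrow V$, which must be constant on
the general curve $\{z\}\times\PP^1$. Therefore $t_1,\ldots,t_d$ do not
depend on $\tau$, that is, they belong to $\ker\delta$. The algebra
$\kk[U]$ is algebraic over $\kk[t_1,\ldots,t_d]$, so it lies in
$\ker\delta$ too.
\end{proof}

\section{A smooth factorial fourfold}

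The first assertion in part~2 of Theorem~\ref{main} is a direct
consequence of Zariski's theorem. Indeed, let $X$ be normal of dimension
at most three. If there are no nonzero LNDs, then $\ML(X)=\kk[X]$.
Otherwise the field $K=\Frac\ML(X)$ has transcendence degree at most
two, and $\ML(X)=K\cap\kk[X]$.

The double fibers used in Section~1 are not compatible with
factoriality. For the second assertion we therefore choose a base $U$
which needs no such fibers. Put
$$
(a_1,a_2,a_3)=(2,3,7),\qquad x_i=y_i^{a_i},
$$
$$
F_1=x_2-x_3,\qquad F_2=x_3-x_1,\qquad F_3=x_1-2x_2 .
$$

\begin{theorem}\label{fourfold}
In the space $\AA^8$ with coordinates $y_1,y_2,y_3,w_1,w_2,w_3,u,v$, the
equations
\begin{equation}\label{X2}
y_iw_i=F_i\quad(i=1,2,3),\qquad
u\,y_1y_2y_3+v\,(y_1y_2+y_2y_3+y_3y_1)=1
\end{equation}
define a smooth rational factorial fourfold $X$ with only constant
invertible functions. For every $n\ge4$ the variety
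$X_n=X\times\Gm^{n-4}$ is factorial and satisfies
$$
\Dk(X_n)=\ML(X_n\times\AA^m)\qquad\text{for all }m\ge0 ,
$$
and this algebra is not noetherian.
\end{theorem}

Consider the subscheme of $\AA^6$ defined by the first three equations
\eqref{X2}. Let $U$ be its open subset where at most one of
$y_1,y_2,y_3$ vanishes, and let $R=\kk[U]$. We study $U$ in three steps.

\begin{remark}
The algebra $R$ is a variant of the infinitely generated upper cluster
algebra of rank three found by D.~Speyer \cite{Sp}. We take pairwise
coprime exponents in order to make it factorial. The source of infinite
generation, a non-torsion line bundle on a curve at infinity, goes back
to Rees \cite{Re}.
\end{remark}

1. {\sl Divisors.} For $\{i,j,l\}=\{1,2,3\}$ let $U_i\subseteq U$ be the
open set $y_jy_l\ne0$. Then
\begin{equation}\label{chart}
\kk[U_i]=\kk[y_j^{\pm1},y_l^{\pm1}][y_i,w_i]/(y_iw_i-F_i).
\end{equation}
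The binomial $F_i$ depends on $y_j,y_l$ only, and its differential has
no zeros on $\Gm^2$. So $U_i$ is smooth, and it contains the torus
$\TT=\Spec\kk[y_1^{\pm1},y_2^{\pm1},y_3^{\pm1}]$ as a dense open subset.
Thus $U=U_1\cup U_2\cup U_3$ is a smooth rational quasi-affine
threefold.

\begin{lemma}\label{ufd}
The divisor class group of $U$ is trivial. The ring $R$ is factorial,
and its units are constant.
\end{lemma}

\begin{proof}
Since $a_j$ and $a_l$ are coprime, $F_i$ is a prime element of
$\kk[y_j^{\pm1},y_l^{\pm1}]$. By \eqref{chart}, $E_i:=\Div(y_i)$ is a
prime divisor of $U$, isomorphic to $\{F_i=0\}\times\AA^1$. We have
$U\setminus\TT=E_1\cup E_2\cup E_3$, so the class group of $U$ is
trivial. A unit of $R$ is a scalar multiple of a Laurent monomial in
$y_1,y_2,y_3$ and has order zero along every $E_i$. Hence it is
constant.

For a prime divisor $D\subseteq U$ choose $p_D\in R$ with
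$\Div(p_D)=D$. The ideal $p_DR$ consists of the functions vanishing on
$D$, so $p_D$ is prime. Comparing divisors, we see that every nonzero
element of $R$ is a product of a unit and such primes.
\end{proof}

2. {\sl Homogeneous functions.} Let $\Gm$ act on $U$ with the weights
$$
\deg y_i=42/a_i,\qquad \deg w_i=42-\deg y_i .
$$
Then $R$ is a graded subalgebra of $\kk[\TT]$. The equality
$21n_1+14n_2+6n_3=0$ in integers implies $a_i\mid n_i$ for all $i$.
Therefore every nonzero homogeneous $\varphi\in\kk[\TT]$ can be written
as
\begin{equation}\label{form}
\varphi=y_1^{m_1}y_2^{m_2}y_3^{m_3}\,P(x_1,x_2,x_3),\qquad m_i\in\ZZ,
\end{equation}
where $P$ is a form of some degree $e\ge0$, not divisible by any $x_i$.

\begin{lemma}\label{positive}
We have $R_0=\kk$ and $R_j=0$ for $j<0$.
\end{lemma}

\begin{proof}
Let $\varphi\in R$ be as in \eqref{form}. We claim that $m_1\ge-e$. We
may assume that $m_1<0$. The coefficient of $y_1^{m_1}$ in $\varphi$ is
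$y_2^{m_2}y_3^{m_3}P(0,x_2,x_3)$. By \eqref{chart} it is divisible by
$F_1^{-m_1}$ in $\kk[y_2^{\pm1},y_3^{\pm1}]$. Now $P(0,x_2,x_3)$ is a
nonzero product of $e$ linear forms in $x_2,x_3$, and the prime $F_1$
divides each of them at most once. This proves the claim. In the same
way $m_2,m_3\ge-e$. Consequently,
$$
\deg\varphi=42e+21m_1+14m_2+6m_3\ \ge\ e .
$$
If $\deg\varphi\le0$, then $e=0$. Hence all $m_i$ are non-negative, and
so all of them are zero.
\end{proof}

\begin{proposition}\label{nonnoeth}
The ring $R$ is not noetherian.
\end{proposition}

\begin{proof}
By Lemma~\ref{positive} it is enough to show that $R$ is not finitely
generated. Suppose that it is. Then $Y=\Spec R$ is a factorial cone of
dimension three; let $o$ be its vertex. Being quasi-affine, $U$ embeds
in $Y$ as a $\Gm$-stable open subset. The complement contains no
divisor, because an equation of such a divisor would be invertible in
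$\kk[U]=R$. Thus $Y\setminus U$ consists of $o$ and finitely many
one-dimensional orbits.

Add to these orbits one orbit from each $E_i$. We get a finite subset of
$\Proj R$. Choose a homogeneous $\varphi\in R$ of positive degree that
vanishes at none of its points, and let $S\subseteq Y$ be the zero set
of $\varphi$. Then $S\setminus\{o\}\subseteq U$, and $S$ contains none
of the $E_i$. Write $\varphi$ in the form \eqref{form}. If $e=0$, then
$m_i$ is the order of $\varphi$ along $E_i$, which is zero; this is
impossible as $\deg\varphi>0$. So $e>0$.

Consider the $\Gm$-invariant morphism
$$
\psi=(x_1:x_2:x_3)\colon U\to\PP^2 .
$$
It maps $\TT$ onto the complement of the coordinate triangle, and it
contracts $E_i$ to the point $p_i=\{x_i=F_i=0\}$. The restriction of
$\psi$ to $S\setminus\{o\}$ factors through the quotient
$(S\setminus\{o\})/\Gm$, which is a closed subset of $\Proj R$. Hence
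$\psi(S\setminus\{o\})$ is closed in $\PP^2$. This set contains all
points of the curve $C=\{P=0\}$ outside the triangle. No side of the
triangle is a component of $C$, so
$C\subseteq\psi(S\setminus\{o\})\subseteq\psi(U)$.

It follows that $C$ meets the line $x_i=0$ at the point $p_i$ only. In
other words,
$$
P|_{x_i=0}=c_iF_i^{\,e},\qquad c_i\in\kk\setminus\{0\},\qquad i=1,2,3 .
$$
Let $\alpha_i$ be the coefficient of $x_i^e$ in $P$. These three
identities show that all $\alpha_i$ are nonzero and that
$$
\alpha_3=(-1)^e\alpha_2,\qquad \alpha_1=(-1)^e\alpha_3,\qquad
\alpha_2=(-2)^e\alpha_1 .
$$
Hence $(-2)^e=1$, which contradicts $e>0$.
\end{proof}

3. {\sl A logarithmic volume form.} The next lemma uses the method of
S.~Iitaka and T.~Fujita \cite{IF}.

\begin{lemma}\label{logform}
If $M$ is a smooth affine variety and $p\colon M\to U$ is a dominant
morphism, then $p^*R\subseteq\ML(M)$.
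\end{lemma}

\begin{proof}
The form
$$
\Omega=\frac{dy_1}{y_1}\wedge\frac{dy_2}{y_2}\wedge\frac{dy_3}{y_3}
$$
is regular on $U$. Indeed, on $U_1$ we have
$y_1\,dw_1+w_1\,dy_1=a_2x_2\,dy_2/y_2-a_3x_3\,dy_3/y_3$, whence
$$
\Omega=\frac{1}{a_2x_2y_3}\,dy_1\wedge dw_1\wedge dy_3 .
$$
The charts $U_2$ and $U_3$ are treated in the same way.

Let $\delta\ne0$ be an LND of $\kk[M]$. By \eqref{slice}, $M$ has an
open subset $Z\times\AA^1$, with $Z$ smooth and affine, on which
$\delta$ is proportional to $\partial/\partial\tau$. Let $\eta$ be the
contraction of $p^*\Omega$ with $\partial/\partial\tau$. It is a regular
$2$-form on $Z\times\AA^1$ not involving $d\tau$. So its coefficients in
a basis of rational $2$-forms on $Z$ belong to $\kk(Z)[\tau]$.

On the other hand, the pullbacks of the $y_i$ are nonzero polynomials in
$\tau$, and
$$
\frac{dy_i}{y_i}=\frac{\partial y_i/\partial\tau}{y_i}\,d\tau+
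\frac{d_Zy_i}{y_i}.
$$
Here the coefficient of $d\tau$ has negative degree in $\tau$, and the
coefficients of the second summand have degree at most zero. Hence all
coefficients of $\eta$ have negative degree in $\tau$. Being
polynomials, they vanish.

At a general point of $M$ the differential $dp$ is surjective, and
$\Omega$ is a nonzero form of top degree at the image point. So $\eta=0$
forces $dp(\partial/\partial\tau)=0$. This means that $\delta$
annihilates $p^*R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fourfold}]
Put $f=y_1y_2y_3$ and $g=y_1y_2+y_2y_3+y_3y_1$. These functions vanish
simultaneously if and only if at least two of the $y_i$ vanish. Hence
$$
X=\{fu+gv=1\}\subseteq U\times\AA^2 ,
$$
and $X\to U$ is a Zariski locally trivial principal $\Ga$-bundle. The
action is given by the LND
$\partial=g\,\partial/\partial u-f\,\partial/\partial v$, and
$\ker\partial=R$. In particular, $X$ is a smooth rational fourfold. It
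has the same class group and the same units as $U$. By Lemma~\ref{ufd}
it is factorial and has only constant units. The variety $X_n$ is then
factorial too.

Let $s_1,\ldots,s_{n-4}$ be the coordinates on $\Gm^{n-4}$. The kernel
of $\partial$ on $\kk[X_n]$ is
$R'=R[s_1^{\pm1},\ldots,s_{n-4}^{\pm1}]$. Every LND of
$\kk[X_n\times\AA^m]$ annihilates the units $s_j$, and it annihilates
$R$ by Lemma~\ref{logform}. Lemma~\ref{unique} gives
$\Dk(X_n)=\ML(X_n\times\AA^m)=R'$. Since $R$ is a quotient of $R'$, this
ring is not noetherian by Proposition~\ref{nonnoeth}.
\end{proof}

\section{Factorial cones}

It remains to prove part~3 of Theorem~\ref{main}. Let $A$ be the algebra
of regular functions on a factorial cone. For $0\ne a\in A$ we denote by
$\bar a$ the \textit{leading form} of $a$, that is, its nonzero
homogeneous component of highest degree, and we put
$\deg a=\deg\bar a$. The positive assertion is deduced from the
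following criterion, in which the subalgebra need not be graded.

\begin{theorem}\label{criterion}
Let $B\subseteq A$ be a factorially closed subalgebra of transcendence
degree three. If $B$ contains two non-constant elements whose leading
forms are coprime in $A$, then $B$ is finitely generated.
\end{theorem}

The negative assertion can be made more precise as follows.

\begin{theorem}\label{fivefold}
There is a weighted homogeneous factorial hypersurface
$X\subseteq\AA^6$, with positive weights, such that $\ML(X)=\Dk(X)$ and
this algebra is not finitely generated.
\end{theorem}

These theorems are proved in Subsections~3.1 and~3.2.

\subsection{Subalgebras of transcendence degree three}

The idea is to restrict $B$ to a suitable surface in $\Spec A$. The
image is finitely generated because the surface is finite over it, and
the kernel is principal because $B$ is factorial.

\begin{proof}[Proof of Theorem~\ref{criterion}]
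Let $f,g\in B$ be the two given elements, and let $n=\dim A$.

{\sl Step} 1. Since $\bar f$ and $\bar g$ are coprime and of positive
degree, the graded ring $A/(\bar f,\bar g)$ has dimension $n-2$. Choose
homogeneous elements $\theta_1,\ldots,\theta_{n-2}\in A$ of positive
degree whose images form a system of parameters of this ring. Let
$\mathfrak q$ be a minimal prime over $(\theta_1,\ldots,\theta_{n-2})$.
It is homogeneous. Put $C=A/\mathfrak q$, and let $\rho\colon A\to C$ be
the projection. We have $\dim C\ge2$ by Krull's theorem, and
\begin{equation}\label{finite}
\dim_\kk C/(\rho(\bar f),\rho(\bar g))<\infty .
\end{equation}
Hence $\dim C=2$.

{\sl Step} 2.For a subalgebra $S$ of $A$ or of $C$, let $S_{\le i}$ be the space of
its elements of degree at most $i$. Consider the Rees algebra
$$
\widetilde S=\bigoplus_{i\ge0}S_{\le i}\,\sigma^i\subseteq S[\sigma],
$$
graded by the powers of $\sigma$. The projection $\rho$ induces a graded
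homomorphism $\tilde\rho\colon\widetilde B\to\widetilde C$. Its image
contains the subalgebra
$$
\Lambda=\kk[\,\sigma,\ \rho(f)\sigma^{\deg f},\
\rho(g)\sigma^{\deg g}\,].
$$
As $C$ is graded, there is an isomorphism
$\widetilde C/\sigma\widetilde C\cong C$ which sends $c\sigma^i$ to the
component of $c$ of degree $i$. It maps the last two generators of
$\Lambda$ to $\rho(\bar f)$ and $\rho(\bar g)$. By \eqref{finite} and
the graded Nakayama lemma, $\widetilde C$ is a finite $\Lambda$-module.
Then so is its submodule $\tilde\rho(\widetilde B)$. Thus
$\tilde\rho(\widetilde B)$ is a finitely generated algebra. Setting
$\sigma=1$, we see also that $C$ is finite over $\rho(B)$, and so
$\trdeg\rho(B)=2$.

{\sl Step} 3. Let us show that the prime ideal
$\mathfrak p=\mathfrak q\cap B$ is principal. It is nonzero, since
$\trdeg B=3$ and $\trdeg B/\mathfrak p=2$. Being factorially closed in
$A$, the ring $B$ is factorial. So $\mathfrak p$ contains a prime
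element $\varphi$ of $B$. The domain $B/\varphi B$ has transcendence
degree at most two. Its quotient by a nonzero prime ideal would have
transcendence degree at most one. Therefore $\mathfrak p=\varphi B$.

{\sl Step} 4. Put
$\tilde\varphi=\varphi\sigma^{\deg\varphi}\in\widetilde B$. This element
has positive degree. If $0\ne b\sigma^i\in\ker\tilde\rho$, then
$b=\varphi b'$ with $b'\in B$ and
$\deg b'=\deg b-\deg\varphi\le i-\deg\varphi$. Hence
$\ker\tilde\rho=\tilde\varphi\widetilde B$.

By Step~2 we can choose finitely many homogeneous elements of
$\widetilde B$ whose images generate
$\widetilde B/\tilde\varphi\widetilde B$. Induction on the degree shows
that these elements and $\tilde\varphi$ generate $\widetilde B$. Since
$B$ is the image of $\widetilde B$ under $\sigma\mapsto1$, it is
finitely generated.
\end{proof}

\begin{corollary}\label{graded}
Every graded factorially closed subalgebra $B\subseteq A$ of
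transcendence degree at most three is finitely generated. In particular,
$\ML(X)$ is finitely generated for every factorial cone $X$ of dimension
at most four.
\end{corollary}

\begin{proof}
As $B$ is factorially closed, $B=\Frac(B)\cap A$. So
Theorem~\ref{known},\,a) applies if $\trdeg B\le2$. Let $\trdeg B=3$.
The prime factors in $A$ of a nonzero homogeneous element of $B$ are
homogeneous and belong to $B$. Thus $B$ is generated by homogeneous
primes of $A$. Two of them are non-proportional, hence coprime, and
Theorem~\ref{criterion} applies.

The algebra $\ML(X)$ is factorially closed, being an intersection of
kernels of LNDs. It is stable under all automorphisms of $X$, in
particular under the $\Gm$-action, so it is graded. If $\dim X\le4$,
then either $\ML(X)=\kk[X]$ or $\trdeg\ML(X)\le3$.
\end{proof}

\begin{corollary}\label{A4}
Assign positive integer weights to the variables $x_1,\ldots,x_4$. Then
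every homogeneous LND of $\kk[x_1,x_2,x_3,x_4]$ has a finitely generated
kernel. The same holds for any LND whose kernel contains two
non-constant polynomials with coprime leading forms.
\end{corollary}

\begin{proof}
The kernel of a nonzero LND is factorially closed of transcendence
degree three, and it is graded if the LND is homogeneous. Apply
Corollary~\ref{graded} and Theorem~\ref{criterion}.
\end{proof}

\begin{remark}
The ambient algebra $A$ is essential in Corollary~\ref{graded}. The ring
$R$ of Section~2 is positively graded, factorial, and of transcendence
degree three, yet it is not finitely generated.
\end{remark}

\subsection{A cone of dimension five}

We follow the strategy of Finston and Maubach \cite{FM}, who impose a
Fermat type relation on invariants of a known counterexample. We apply
it to the example of Daigle and Freudenburg, and we adjoin only one
variable. Three published results are needed.

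\begin{itemize}
\item[(DF)] The kernel $B$ of the LND
$$
\partial=x^3\frac{\partial}{\partial s}+s\frac{\partial}{\partial t}
+t\frac{\partial}{\partial u}+x^2\frac{\partial}{\partial v}
$$
of $A=\kk[x,s,t,u,v]$ is not finitely generated \cite{DF1}.
\item[(S)] Let $h$ be an irreducible polynomial over $\kk$, homogeneous
of degree $N$ for some positive integer weights, and let
$m\equiv1\pmod N$ be a positive integer. Then the hypersurface $z^m=h$,
where $z$ is a new variable, is factorial
\cite[Chapter~I, Theorem~8.1]{Sa}.
\item[(BM)] Let $q_1+\ldots+q_5=0$, where the $q_i$ are polynomials in
one variable over an algebraically closed field of characteristic zero.
Suppose that they have no common root, that not all of them are
constant, and that no nonempty proper subsum vanishes. Then
$\max_i\deg q_i\le6(r-1)$, where $r$ is the number of distinct roots of
$q_1\cdots q_5$ \cite{BM}.
\end{itemize}

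\begin{proof}[Proof of Theorem~\ref{fivefold}]
Let $A$, $\partial$, and $B$ be as in (DF). The derivation $\partial$ is
homogeneous for the weights $(1,3,3,3,2)$ of $(x,s,t,u,v)$. So $B$ is a
graded factorially closed subalgebra of transcendence degree four. As in
the proof of Corollary~\ref{graded}, it is generated by homogeneous
primes of $A$. Choose four algebraically independent ones,
$b_1,\ldots,b_4$. Take a common multiple $N$ of their degrees such that
$N_i=N/\deg b_i\ge30$ for all $i$.

The linear system on $\AA^5$ spanned by $b_1^{N_1},\ldots,b_4^{N_4}$ has
no fixed component and defines a dominant rational map to $\PP^3$. By
Bertini's theorems, the polynomial
$$
h=c_1b_1^{N_1}+\ldots+c_4b_4^{N_4}\in B
$$
is irreducible for general $c_1,\ldots,c_4\in\kk\setminus\{0\}$. Put
$m=N+1$ and
$$
X=\{z^m=h\}\subseteq\AA^6 .
$$
By (S) the variety $X$ is factorial. It becomes a cone if we multiply
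the weights of $x,s,t,u,v$ by $m$ and give $z$ the weight $N$.

Extend $\partial$ to an LND of $\kk[X]=\bigoplus_{j=0}^{m-1}Az^j$ by
$\partial z=0$. Its kernel is $B'=\bigoplus_{j=0}^{m-1}Bz^j$, a finite
$B$-module. By (DF) and the Artin--Tate lemma, $B'$ is not finitely
generated. In view of Lemma~\ref{unique}, it remains to check that every
LND $\delta\ne0$ of $\kk[X]$ annihilates $B'$.

Embed $\kk[X]$ in its localization $L[\tau]$ as in \eqref{slice}, and
consider there the identity
\begin{equation}\label{fermat}
c_1b_1^{N_1}+\ldots+c_4b_4^{N_4}-z^m=0 .
\end{equation}
No nonempty proper subsum vanishes. Otherwise this subsum or the
complementary one would be an algebraic relation between
$b_1,\ldots,b_4$. The projection $X\to\AA^5$ is finite, so the set
$b_1=b_2=0$ has codimension two in $X$. Hence $b_1$ and $b_2$ are
coprime in the factorial ring $\kk[X]$, and they remain coprime in
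$L[\tau]$. Thus the terms of \eqref{fermat} have no common root in the
algebraic closure of $L$.

Let $H$ be the largest degree in $\tau$ of these terms. All five
exponents are at least $30$, so the product of the terms has at most
$5H/30=H/6$ distinct roots. If $H>0$, then (BM) gives $H\le H-6$, which
is absurd. Therefore $H=0$, and $b_1,\ldots,b_4\in\ker\delta$. Since
$B'$ is algebraic over $\kk[b_1,\ldots,b_4]$, we conclude that
$B'\subseteq\ker\delta$.
\end{proof}

Corollary~\ref{graded} and Theorem~\ref{fivefold} together give part~3
of Theorem~\ref{main}.

\end{document}
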